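\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\Tad}{\mathrm{Bad}_{\theta}(j_1,\ldots,j_n)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Twisted badly approximable points and translates]{Twisted badly approximable points and translates of a thin Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $\theta\in\R^n$ and positive weights $j_1,\ldots,j_n$ of sum $1$, let $\Tad$ consist of those $\eta\in\R^n$ for which $\max_i q^{j_i}\|q\theta_i-\eta_i\|$ stays away from zero as $q$ runs over $\N$. Bengoechea and Moshchevitin proved that the points of $\Tad$ whose coordinates are all badly approximable form a set of Hausdorff dimension $n$. We give a short proof of their theorem. Every point of $\R^n$ is moved into this set by adding an element of a Cantor set of arbitrarily small dimension, and the digits of that element are chosen by the pigeonhole principle. The only result quoted in the proof is Minkowski's convex body theorem.
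\end{abstract}

\maketitle

\section{Introduction}

Write $\|\cdot\|$ for the distance to the nearest integer. By Dirichlet's theorem, every real $\theta$ satisfies $q\|q\theta\|\leq 1$ for infinitely many $q\in\N$. The numbers with $\inf_{q\in\N}q\|q\theta\|>0$ are called badly approximable and make up the set $\Bad$. In dimension $n$ one may give the coordinates weights
\begin{equation}\label{weights}
j_1,\ldots,j_n>0,\qquad j_1+\cdots+j_n=1,
\end{equation}
and the condition $\inf_{q\in\N}\max_i q^{j_i}\|q\theta_i\|>0$ then defines $\Bad(j_1,\ldots,j_n)$. These sets are Lebesgue null and have full Hausdorff dimension; see Schmidt \cite{Schmidt}, Pollington and Velani \cite{PV}, and Kleinbock and Weiss \cite{KW}.

In twisted approximation $\theta\in\R^n$ is fixed, and one asks which targets $\eta$ are avoided by the sequence $q\theta$ modulo $1$. The relevant set is
$$
\Tad:=\Big\{\eta\in\R^n:\ \inf_{q\in\N}\,\max_{1\leq i\leq n}q^{j_i}\|q\theta_i-\eta_i\|>0\Big\}.
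$$
For $n=1$, Kim \cite{K} showed that it is null when $\theta$ is irrational, and Tseng \cite{T} that it is always winning for Schmidt's game. For equal weights, full dimension is due to Bugeaud, Harrap, Kristensen and Velani \cite{BHKV}, and the winning property to Einsiedler and Tseng \cite{ET}; see also Moshchevitin \cite{Mo}. General weights were first treated under the assumption $\theta\in\Bad(j_1,\ldots,j_n)$, by Harrap \cite{H} and by Harrap and Moshchevitin \cite{HM}. The later results on manifolds in \cite{BMS} make the same assumption. Bengoechea and Moshchevitin \cite{BM} obtained full dimension for every $\theta$, in the following form.

\begin{theorem}[Bengoechea--Moshchevitin]\label{main}
Let $\theta\in\R^n$ and let $j_1,\ldots,j_n$ satisfy \eqref{weights}. Then
$$
\dim\big(\Tad\cap\Bad(1,0,\ldots,0)\cap\ldots\cap\Bad(0,\ldots,0,1)\big)=n.
$$
\end{theorem}

As in \cite{BM}, the set $\Bad(0,\ldots,1,\ldots,0)$ with $1$ in the $i$-th place is given by the condition $\eta_i\in\Bad$. The intersection in the theorem is therefore $\Tad\cap\Bad^n$. For weighted systems of linear forms, and for the finer problem in which the value of the infimum is bounded below in advance, see \cite[Section 6]{CGGMS} and \cite{KKL}.

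The purpose of this note is to give a simpler proof of Theorem \ref{main}. The proof in \cite{BM} builds a \emph{large} Cantor set inside the intersection. It needs a lacunarity lemma for best approximations, counts of the boxes that meet thickened hyperplanes, a measure on the resulting Cantor set and the mass distribution principle. Vectors $\theta$ with $1,\theta_1,\ldots,\theta_n$ rationally dependent are treated separately, by means of games. Arguments by games also rest on a large Cantor set, through the theorem that winning sets have full dimension \cite{Schmidt,KW}.

None of these steps occurs here. Our strategy is to write down a \emph{small} Cantor set $C(R)$ and to find a single point of $\Tad\cap\Bad^n$ in each of its translates. A digit of that point has $n+2$ possible values and must meet $n+1$ conditions, each of which forbids at most one value. The dimension then follows from a comparison of volumes.

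Several ingredients are borrowed. The passage from $\|m\cdot\eta\|$ to $\|q\theta_i-\eta_i\|$ in Section 3 is the transference argument of Khintchine and Jarn\'{\i}k \cite[Chapter V]{Cassels}, used with weights in \cite{HM} and \cite[Proposition 3.1]{BM}. For badly approximable $\theta$, one integer vector per scale $R^k$ is already selected in \cite{HM}. Dodging a separated set at each scale is the usual tactic in Schmidt's game. The estimate in Section 5 is a case of the standard bound for the Hausdorff dimension of a product in terms of the Hausdorff dimension of one factor and the box dimension of the other \cite[Chapter 7]{F}. Translates of a Cantor set are used to study dimension in \cite{DLMT}, and the size of a set is tested by its intersections with fractals in \cite{BHNS}. What I have not found in the literature is Proposition \ref{translates}, and its use in place of the construction of a large subset.

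Section 2 selects the best approximations that we need. Section 3 defines a set $\V(R)$ and shows that it lies in $\Tad\cap\Bad^n$. In Section 4 we prove that $\V(R)-C(R)=\R^n$, and in Section 5 we deduce the theorem.

Throughout, $\theta\in\R^n$ is arbitrary, the weights satisfy \eqref{weights}, and $x\cdot y$ is the scalar product. We put $N=n+2$ and $j_{\min}=\min_i j_i$, and we fix a real number $R$ with
\begin{equation}\label{R}
R\geq (4N)^{1/j_{\min}}.
\end{equation}

\section{One best approximation at each scale}

For $k\geq 1$, choose any vector $m_k=(m_{k,1},\ldots,m_{k,n})$ that minimises $\|m\cdot\theta\|$ on the finite non-empty set
$$
B_k:=\{m\in\Z^n\setminus\{0\}:\ |m_i|\leq R^{kj_i}\text{ for }1\leq i\leq n\},
$$
and put $\zeta_k=\|m_k\cdot\theta\|$. The vectors $m_k$ may repeat, and $\zeta_k$ may vanish.

Minkowski's theorem \cite[Appendix B]{Cassels} states that a compact convex subset of $\R^{n+1}$, symmetric about $0$ and of volume at least $2^{n+1}$, contains a non-zero integer point. It applies to the set of $(p,m)\in\R\times\R^n$ with $|p+m\cdot\theta|\leq R^{-k}$ and $|m_i|\leq R^{kj_i}$ for all $i$. The integer point so obtained has $m\neq0$, because $R^{-k}<1$. Hence
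\begin{equation}\label{mink}
\zeta_k\leq R^{-k}.
\end{equation}

\begin{lemma}\label{scale}
For every $T\geq 1$ there is $k\geq1$ such that
$$
\zeta_k\leq 1/T,\qquad R^{k-1}\leq T,\qquad |m_{k,i}|\geq R^{(k-1)j_i}\ \text{ for some } i.
$$
\end{lemma}

\begin{proof}
By \eqref{mink} there is a least $k\geq1$ with $\zeta_k\leq 1/T$. If $k=1$, the other two claims are trivial. If $k>1$, then
$$
\zeta_k\leq 1/T<\zeta_{k-1}\leq R^{-(k-1)}.
$$
This gives the second claim. It also shows that $m_k\notin B_{k-1}$, which gives the third.
\end{proof}

\section{The subset $\V(R)$ of $\Tad\cap\Bad^n$}

For $k\geq 1$ and $1\leq i\leq n$, put
$$
\delta_{k,i}:=N^{-2}R^{-kj_i},\qquad w_k:=\sum_{i=1}^n|m_{k,i}|\,\delta_{k,i},
$$
$$
F_{k,i}:=\{p/q:\ p\in\Z,\ q\in\N,\ q^2\leq R^{kj_i}\}.
$$
Let $\V(R)$ be the set of $\eta\in\R^n$ such that, for all $k$ and $i$,
\begin{equation}\label{V}
\|m_k\cdot\eta\|\geq \frac{w_k}{4}\qquad\text{and}\qquad \dist(\eta_i,F_{k,i})\geq\frac{\delta_{k,i}}{4}.
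\end{equation}

\begin{prop}\label{inclusion}
We have $\V(R)\subset\Tad\cap\Bad^n$.
\end{prop}

\begin{proof}
Let $\eta\in\V(R)$ and $q\in\N$, and put $\gamma=1/(4N^2R)$.

Given $i$, take the least $k\geq1$ with $q^2\leq R^{kj_i}$. Then $R^{kj_i}\leq Rq^2$, so $|\eta_i-p/q|\geq\delta_{k,i}/4\geq\gamma/q^2$ for every $p\in\Z$. Thus $\eta\in\Bad^n$.

Now take instead the $k$ given by Lemma \ref{scale} for $T=2q/\gamma$. The third claim of the lemma gives $w_k/4\geq\gamma$. The first gives $q\zeta_k\leq\gamma/2$, and the second gives
$$
|m_{k,i}|\leq R^{kj_i}\leq (RT)^{j_i}\leq \frac{2R}{\gamma}\,q^{j_i}\qquad(1\leq i\leq n).
$$
Writing $\eta=q\theta-(q\theta-\eta)$, we obtain
\begin{align*}
\gamma\leq\|m_k\cdot\eta\|&\leq q\zeta_k+\sum_{i=1}^n|m_{k,i}|\,\|q\theta_i-\eta_i\|\\
&\leq\frac{\gamma}{2}+\frac{2nR}{\gamma}\max_{1\leq i\leq n}q^{j_i}\|q\theta_i-\eta_i\|.
\end{align*}
The maximum is therefore at least $\gamma^2/(4nR)$, which does not depend on $q$. Thus $\eta\in\Tad$.
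\end{proof}

\section{The Cantor set $C(R)$ and its translates}

Let $v_k=(\pm\delta_{k,1},\ldots,\pm\delta_{k,n})$, where the $i$-th sign is $+$ if $m_{k,i}\geq0$ and $-$ otherwise. Thus $m_k\cdot v_k=w_k$. Define
$$
C(R):=\Big\{\sum_{k=1}^\infty t_kv_k:\ t_k\in\{0,1,\ldots,N-1\}\Big\}.
$$
By \eqref{R}, the tails of any such series satisfy
\begin{equation}\label{tail}
\sum_{r>k}|t_rv_{r,i}|\leq\frac{N-1}{R^{j_i}-1}\,\delta_{k,i}\leq\frac{\delta_{k,i}}{4}\qquad(k\geq1,\ 1\leq i\leq n).
\end{equation}

\begin{lemma}\label{digit}
Let $a,h\in\R$ with $h\neq0$, and let $F\subset\R$ be a set whose distinct points are at least $N|h|$ apart. Then $\dist(a+th,F)<|h|/2$ for at most one $t\in\{0,1,\ldots,N-1\}$.
\end{lemma}

\begin{proof}
The distance between two different terms $a+th$ lies between $|h|$ and $(N-1)|h|$. If they were at distance less than $|h|/2$ from points $f$ and $f'$ of $F$ respectively, we would have $0<|f-f'|<N|h|$.
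\end{proof}

\begin{prop}\label{translates}
Every translate of $C(R)$ meets $\V(R)$. Equivalently, $\V(R)-C(R)=\R^n$.
\end{prop}

\begin{proof}
Let $x_0\in\R^n$. For $k=1,2,\ldots$ in turn, we choose a digit $t_k\in\{0,\ldots,N-1\}$ so that the point $x_k=x_{k-1}+t_kv_k$ satisfies the $n+1$ conditions
\begin{equation}\label{step}
\|m_k\cdot x_k\|\geq\frac{w_k}{2},\qquad \dist(x_{k,i},F_{k,i})\geq\frac{\delta_{k,i}}{2}\quad(1\leq i\leq n).
\end{equation}
Lemma \ref{digit} applies to the first condition with $F=\Z$ and $h=w_k$, since $0<w_k\leq n/N^2<1/N$. It applies to the others with $F=F_{k,i}$ and $h=\pm\delta_{k,i}$, since distinct fractions $p/q$ and $p'/q'$ with $q^2,q'^2\leq R^{kj_i}$ differ by at least
$$
\frac{1}{qq'}\geq R^{-kj_i}\geq N\delta_{k,i}.
$$
So each condition forbids at most one digit. As there are $N=n+2$ digits, a suitable $t_k$ exists.

Let $\eta=\lim x_k$, a point of $x_0+C(R)$. By \eqref{tail} we have $|\eta_i-x_{k,i}|\leq\delta_{k,i}/4$ for all $k$ and $i$, and hence $|m_k\cdot(\eta-x_k)|\leq w_k/4$. Together with \eqref{step}, these bounds give \eqref{V}.
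\end{proof}

\section{A lower bound for $\dim(\V(R))$}

All cubes below are closed, with sides parallel to the axes. Put
$$
\rho=R^{-j_{\min}},\qquad\lambda=\frac{\log N}{j_{\min}\log R},
$$
so that $N=\rho^{-\lambda}$ and $0<\lambda<1$.

Let $S$ be a cube of side $l\in(0,1]$, and take $k\geq1$ with $\rho^k<l\leq\rho^{k-1}$. By \eqref{tail}, the points of $C(R)$ with given digits $t_1,\ldots,t_k$ lie in a cube of side $\rho^k$. So $C(R)$ is covered by $N^k\leq Nl^{-\lambda}$ cubes of side $l$, and $S-C(R)$ by as many cubes of side $2l$. Therefore
\begin{equation}\label{volume}
\operatorname{vol}\big(S-C(R)\big)\leq 2^nN\,l^{\,n-\lambda}.
\end{equation}

Suppose that cubes $S_1,S_2,\ldots$ of sides $l_1,l_2,\ldots\in(0,1]$ cover $\V(R)$. By Proposition \ref{translates}, the sets $S_r-C(R)$ cover $\R^n$, so \eqref{volume} forces $\sum_r l_r^{\,n-\lambda}=\infty$. By the definition of Hausdorff dimension, $\dim\V(R)\geq n-\lambda$. Proposition \ref{inclusion} now gives
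$$
\dim\big(\Tad\cap\Bad^n\big)\geq n-\frac{\log(n+2)}{j_{\min}\log R}.
$$
The left-hand side is at most $n$ and does not depend on $R$. Letting $R\to\infty$ proves Theorem \ref{main}. \qed

\end{document}
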